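\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\sm}{\setminus}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cT}{{\mathcal{T}}}

\begin{document}

\title{Removable spanning trees in 6-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spanning tree of a graph is removable if deleting its edges leaves a
2-connected graph. Jord\'an showed in 2005 that every 12-connected graph has a
removable spanning tree, confirming the first open case of a conjecture of
Kriesell. Cheriyan, Durand de Gevigney and Szigeti lowered 12 to 8 in 2014. We
lower it to 6. More precisely we prove, for all $k\geq 3$, that every
$2k$-connected graph has $k$ edge-disjoint spanning trees, two of which have a
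2-connected union, and that such trees still exist after any $k$ edges are
deleted. The connectivity and the number of deleted edges in this theorem are
both best possible. We also construct 4-connected graphs with no removable
spanning tree. The 5-connected case remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A spanning tree $T$ of a graph $G$ is \emph{$c$-removable} if $G-E(T)$ is
$c$-connected. Kriesell conjectured, see \cite{Jor}, that for each $c$ there is
a smallest integer $f(c)$ such that every $f(c)$-connected graph has a
$c$-removable spanning tree. The tree packing theorem of Nash-Williams
\cite{NW1} and Tutte \cite{Tut} implies that every $2k$-edge-connected graph has
$k$ edge-disjoint spanning trees. This gives $f(1)=4$, and it proves the version
of the conjecture for edge-connectivity. It says nothing about cut vertices in
the union of the trees.

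Progress on the vertex version has come from rigidity theory. A graph with
$n\geq 2$ vertices is \emph{rigid} (in the plane) if it has a spanning subgraph
with $2n-3$ edges in which every set of $t\geq 2$ vertices induces at most
$2t-3$ edges, see \cite{Lam}. Rigid graphs with at least three vertices are
2-connected, and Lov\'asz and Yemini \cite{LY} showed that 6-connected graphs
are rigid. Jord\'an \cite{Jor} extended their theorem to packings of rigid
subgraphs and deduced that $f(2)\leq 12$. His bound was improved to $f(2)\leq 8$
by the following result of Cheriyan, Durand de Gevigney and Szigeti \cite{CDS}.

\begin{thm}\label{thm:CDS}
Let $p\geq 1$ and $q\geq 0$. Every $(6p+2q)$-connected graph has $p$ rigid
spanning subgraphs and $q$ spanning trees which are pairwise edge-disjoint.
\end{thm}

Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi \cite{GJKV} later used rigidity
in higher dimensions to prove Kriesell's conjecture for all $c$, with
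$f(c)=O(c^2)$. As far as we know, 8 has remained the best bound on $f(2)$.

This bound cannot be improved by looking for a rigid subgraph. Following
\cite{LY}, take a 7-regular 7-connected graph with $t>8$ vertices and replace
each vertex by a copy of $K_7$, attaching one old edge at each new vertex. The
resulting graph is 7-connected. A rigid spanning subgraph needs at least
$(14t-3)-11t$ of the old edges and a spanning tree needs at least $t-1$ of them,
but there are only $7t/2<4t-4$ old edges.

Our main result shows that the connectivity required by the tree packing theorem
is already enough to make the union of two of the trees 2-connected.

\begin{thm}\label{thm:main}
Let $k\geq 3$, let $G$ be a $2k$-connected graph and let $F$ be a set of at most
$k$ edges of $G$. Then $G-F$ has edge-disjoint spanning trees
$T_1,T_2,\ldots,T_k$ such that $T_1\cup T_2$ is $2$-connected.
\end{thm}

Both bounds are best possible for every $k$. A $(2k-1)$-regular
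$(2k-1)$-connected graph with more than $2k$ vertices has too few edges for $k$
edge-disjoint spanning trees, and deleting $k+1$ edges at a vertex of degree
$2k$ leaves too few edges at that vertex. Theorem \ref{thm:main} may also be
compared with a conjecture of Hasunuma \cite{Has} that every $2k$-connected
graph has $k$ `completely independent' spanning trees. Any two such trees have a
2-connected union, but P\'eterfalvi \cite{Pet} showed that no amount of
connectivity guarantees even two of them.

Theorem \ref{thm:main} implies that every 6-connected graph has a 2-removable
spanning tree. We will also show that 4-connectivity does not suffice, so
$5\leq f(2)\leq 6$. We do not determine which of these two values is correct.

Throughout, graphs are finite and simple, while multigraphs may have parallel
edges but no loops. For a set $X$ of vertices of a multigraph $J$, we write
$J[X]$ for the subgraph induced by $X$, $i_J(X)$ for its number of edges, and
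$d_J(X)$ for the number of edges with exactly one end in $X$. A 2-connected
multigraph has at least three vertices. We say that a multigraph is
\emph{nonseparable} if it is 2-connected, or has exactly two vertices and at
least two edges.

The paper is arranged as follows. Section \ref{sec:pairs} contains two
elementary lemmas on 2-connectivity. In Section \ref{sec:circuits} we use ears
and tree exchanges to decompose the circuits of a count matroid into spanning
trees, two of which have a nonseparable union. In Section \ref{sec:cells} we
associate an auxiliary multigraph with a counterexample to Theorem
\ref{thm:main}, and show that it is dense enough to contain such a circuit. We
combine these results to prove Theorem \ref{thm:main} in Section
\ref{sec:packing}. The lower bound is given in Section \ref{sec:lower}.

\section{Pairs of spanning trees}\label{sec:pairs}

We will repeatedly use the following operations to build 2-connected
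multigraphs.

\begin{lem}\label{lem:ops}
Let $J$ be a nonseparable multigraph. Each of the following multigraphs is
$2$-connected.
\begin{enumerate}
\item[(a)] The union of $J$ and a path of length at least two which has two
distinct ends in $J$ and is otherwise disjoint from $J$.
\item[(b)] The multigraph obtained from $J\cup J'$, where $J'$ is $2$-connected
and has at least two vertices in common with $J$, by deleting any set of edges
which are not in $J'$ but have both ends in $J'$.
\item[(c)] The multigraph obtained from $J$ by replacing a vertex $x$ with a
$2$-connected multigraph $J'$, in such a way that the edges formerly incident
with $x$ are attached to at least two distinct vertices of $J'$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is standard. For (b) and (c), let $z$ be a vertex of the new
multigraph. In (b), the multigraphs $J-z$ and $J'-z$ are connected and have a
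common vertex, and the ends of any deleted edge which avoids $z$ are joined by a
path in $J'-z$. In (c), if $z\in V(J')$ then $J'-z$ and $J-x$ are connected and
are joined by an edge. If $z\notin V(J')$ then we use the fact that $J-z$ and
$J'$ are connected.
\end{proof}

Our second lemma lets us work with connected spanning subgraphs in place of
spanning trees. Its proof is a simple form of the exchange argument in the next
section.

\begin{lem}\label{lem:trim}
Suppose that $J$ is $2$-connected and has two edge-disjoint spanning trees. Then
$J$ has two edge-disjoint spanning trees whose union is $2$-connected.
\end{lem}

\begin{proof}
Choose edge-disjoint spanning trees $T_1,T_2$, with union $H$, and a set $Y$ of
vertices such that $H[Y]$ is nonseparable and $|Y|$ is as large as possible.
This can be done since $H$ contains a cycle. Suppose that $Y\neq V(J)$. Then
$H[Y]$ is a block of $H$, so some $v\in Y$ is a cut vertex of $H$. Let $L$ be
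the set of vertices in the components of $H-v$ which do not meet $Y$. Since
$J-v$ is connected, $J$ has an edge $g=xy$ with $x\in L$ and
$y\notin L\cup\{v\}$. This edge is not in $H$.

Let $e$ be an edge of the path in $T_1$ from $x$ to $v$. Then $e$ has an end in
$L$, and $T_1-L$ is connected, so $T_1-e+g$ is a spanning tree. The path in
$T_2$ from $v$ to $x$, the edge $g$, and a shortest path in $H-v$ from $y$ to
$Y\sm\{v\}$ form a path in $H-e+g$. Adding this path to $H[Y]$ contradicts the
maximality of $|Y|$ by Lemma \ref{lem:ops}(a).
\end{proof}

\section{Circuits}\label{sec:circuits}

A multigraph $C=(U,E)$ with $|U|\geq 2$ is a \emph{$k$-circuit} if
$|E|=k(|U|-1)$ and $i_C(X)<k(|X|-1)$ for all $X\subsetneq U$ with $|X|\geq 2$.
These are the circuits of the $(k,k+1)$-count matroid, see \cite{LS}. When $k=2$
they are the circuits of the plane rigidity matroid.

\begin{lem}\label{lem:exists}
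Every multigraph with $n\geq 2$ vertices and at least $k(n-1)$ edges contains a
$k$-circuit.
\end{lem}

\begin{proof}
Choose a minimal set $U$ of at least two vertices which induces at least
$k(|U|-1)$ edges, and keep exactly $k(|U|-1)$ of these edges.
\end{proof}

A \emph{decomposition} of a $k$-circuit is a sequence $(T_1,\ldots,T_k)$ of
spanning trees which partition its edges. Every $k$-circuit has a decomposition
by the following theorem of Nash-Williams \cite{NW2}.

\begin{thm}\label{thm:NW}
The edges of a multigraph $J$ can be partitioned into $k$ forests if and only if
$i_J(X)\leq k(|X|-1)$ for all nonempty $X\subseteq V(J)$.
\end{thm}

We will show that the decomposition can be chosen with $T_1\cup T_2$
nonseparable. In our application some vertices of $C$ will stand for contracted
subgraphs, and we will need to expand them using Lemma \ref{lem:ops}(c). This
leads to one further requirement. Suppose that, for each vertex $x$ of $C$, we
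are given a set $P_x$ of at most two edges incident with $x$. We say that $x$ is
\emph{blocked} in a subgraph $H$ of $C$ if every edge of $H$ incident with $x$
belongs to $P_x$. A vertex of degree at least three in $H$ is never blocked in
$H$.

\begin{thm}\label{thm:circuit}
Let $k\geq 3$, let $C=(U,E)$ be a $k$-circuit, and let $P_x$ be a set of at most
two edges incident with $x$, for each $x\in U$. Then $C$ has a decomposition
$(T_1,\ldots,T_k)$ such that $T_1\cup T_2$ is nonseparable and no vertex is
blocked in $T_1\cup T_2$.
\end{thm}

\begin{proof}
If $U=\{u,v\}$ then $C$ consists of $k\geq 3$ parallel edges, and we can choose
for $T_1\cup T_2$ a pair of edges distinct from $P_u$ and $P_v$. We therefore
assume that $|U|\geq 3$.

Given a decomposition $\cT=(T_1,\ldots,T_k)$, we write $H=T_1\cup T_2$. A set
$Y\subseteq U$ is \emph{closed} if $|Y|\geq 2$ and both $T_1[Y]$ and $T_2[Y]$
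are connected. The pair $(\cT,Y)$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $Y$ is closed and $H[Y]$ is nonseparable, and
\item[(A2)] either $|Y|=2$, or else at most one vertex of $Y$ is blocked in
$H[Y]$ and no vertex of $Y$ is blocked in $H$.
\end{enumerate}

Admissible pairs exist. To see this, take any decomposition and a minimal closed
set $Y$. If $|Y|=2$ then $H[Y]$ is a pair of parallel edges. Suppose that
$|Y|\geq 3$. If $z$ were a cut vertex of $H[Y]$, then $z$ and any one component
of $H[Y]-z$ would form a smaller closed set. If $z$ had degree two in $H[Y]$,
then it would be a leaf of both $T_1[Y]$ and $T_2[Y]$, and $Y\sm\{z\}$ would be
closed. Thus $H[Y]$ is 2-connected and has minimum degree at least three.

Choose an admissible pair $(\cT,Y)$ with $|Y|$ as large as possible. The theorem
holds if $Y=U$, so suppose that $Y\neq U$. Choose a vertex $v\in Y$ which is
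joined to $U\sm Y$ by an edge of $H$. If $|Y|\geq 3$ and some vertex of $Y$ is
blocked in $H[Y]$, then we take $v$ to be this vertex, as we may by (A2). By the
symmetry between $T_1$ and $T_2$, we may assume that $v$ is joined to $U\sm Y$
by an edge of $T_2$.

We will now modify $\cT$, but we will never change $T_1[Y]$ or $T_2[Y]$. For
$z\in U\sm Y$ and $i\in\{1,2\}$ there is a unique path in $T_i$ from $z$ to $Y$
which meets $Y$ only in its last vertex. Let $e_i(z)$ denote the first edge of
this path. Each edge of $T_i$ which is not in $T_i[Y]$ is equal to $e_i(z)$ for
exactly one of its ends $z$.

\begin{claim}\label{clm:unblock}
We may assume that no vertex of $U\sm Y$ is blocked in $H$.
\end{claim}

\begin{proof}
Among all decompositions with the same $T_2$ and the same $T_1[Y]$, choose one
which minimises the number of vertices $z\in U\sm Y$ with
$\{e_1(z),e_2(z)\}=P_z$. Suppose that $z\in U\sm Y$ is blocked in $H$. Then $z$
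is a leaf of both $T_1$ and $T_2$, and $\{e_1(z),e_2(z)\}=P_z$. Put $e=e_1(z)$,
and let $h$ be the first edge of the path in $T_3$ from $z$ to the other end of
$e$. Then $T_3-h+e$ is a spanning tree. So is $T_1-e+h$, since $z$ is a leaf of
$T_1$. This exchange replaces $e_1(z)$ by $h\notin P_z$. It does not alter
$T_2$, $T_1[Y]$, or $e_1(z')$ for any $z'\neq z$, and so it contradicts our
choice.
\end{proof}

Let $L$ be the set of vertices of $U\sm Y$ whose path to $Y$ in $T_2$ ends at
$v$, and put $S=L\cup\{v\}$. Then $L\neq\emptyset$, $T_2[S]$ is connected, and
no edge of $T_2$ joins $L$ to $U\sm S$. We also have $S\neq U$, since
$|Y|\geq 2$.

\begin{claim}\label{clm:edge}
We can modify $\cT$, without changing $T_1[Y]$, $T_2[Y]$ or $L$, so that the
following holds. There is an edge $g=xy$ of $T_1$ with $x\in L$ and $y\notin S$,
and the end $w$ of $g$ for which $g=e_1(w)$ is not blocked in $H$.
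\end{claim}

\begin{proof}
If some edge of $T_1$ joins $L$ to $U\sm S$, then the claim follows from Claim
\ref{clm:unblock}. Suppose that there is no such edge. Then $T_1[S]$ and $T_1-L$
are connected. Since $C$ is a $k$-circuit we have $i_C(S)<k(|S|-1)$, so $T_j[S]$
is disconnected for some $j\geq 3$. Take a vertex of $L$ which is not joined to
$v$ in $T_j[S]$, and follow the path in $T_j$ from this vertex to $v$. Let
$g=xy$ be the first edge on which the path leaves $S$, where $x\in S$. Then
$x\in L$, and $x$ and $v$ lie in different components of $T_j-g$.

If $x$ is a leaf of both $T_1$ and $T_2$, then $e_1(x)$ and $e_2(x)$ both have
their other ends in $S$. We may move each of these two edges to the other tree
without affecting $H$, $L$, or the connectedness of $T_1[S]$ and $T_1-L$. We may
therefore assume that
\begin{equation}\label{eq:leaf}
\{g,e_2(x)\}\neq P_x \quad\text{if $x$ is a leaf of both $T_1$ and $T_2$.}
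\end{equation}

The path in $T_1$ from $x$ to $v$ lies in $S$, and it contains an edge $e$ which
joins the two components of $T_j-g$. Thus $T_j-g+e$ is a spanning tree. The edge
$e$ has an end in $L$, so the connected subgraph $T_1-L$, which contains $y$ and
$Y$, lies in the component of $T_1-e$ containing $v$. The vertex $x$ lies in the
other component. Hence $T_1-e+g$ is a spanning tree, and its path from $x$ to
$Y$ begins with $g$.

We replace $T_1$ and $T_j$ by $T_1-e+g$ and $T_j-g+e$. If $x$ were now blocked
in $H$, then it would be a leaf of $T_2$ and of the new tree $T_1$, and we would
have $P_x=\{g,e_2(x)\}$. Since the exchange does not decrease the degree of $x$
in $T_1$, this would contradict (\ref{eq:leaf}). So the claim holds with $w=x$.
\end{proof}

Let $R$ be formed by the path in $T_2$ from $v$ to $x$, the edge $g$, and the
path in $T_2$ from $y$ to $Y$. (The last of these is trivial if $y\in Y$.) Since
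$y\notin S$, $R$ is a path of length at least two from $v$ to a vertex
$v'\in Y\sm\{v\}$, and its internal vertices lie outside $Y$. By Lemma
\ref{lem:ops}(a), the set $Y\cup V(R)$ induces a 2-connected subgraph of $H$.

We enlarge this set as follows. Whenever the current set induces a disconnected
subgraph of $T_i$, for some $i\in\{1,2\}$, we add the vertices of a path in
$T_i$ which joins two components of this subgraph and has no internal vertex in
the set. Such a path has length at least two. The process ends with a closed set
$Y'\supsetneq Y$, and $H[Y']$ is 2-connected by Lemma \ref{lem:ops}(a).

We next show that no vertex $z\in Y'\sm\{w\}$ is blocked in $H[Y']$. Suppose
first that $z\notin Y$. If $z$ is not an end of $g$, then $z$ is an internal
vertex of a path in $T_1[Y']$ or in $T_2[Y']$. If $z$ is the end of $g$ other
than $w$, then $g$ and $e_1(z)$ are distinct edges of $T_1[Y']$ at $z$. In both
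cases $z$ has degree at least two in one of the trees $T_1[Y']$, $T_2[Y']$ and
degree at least one in the other, so it is not blocked. Suppose next that
$z\in\{v,v'\}$. Then $z$ is incident with two edges of $H[Y]$ and an edge of
$R$, so again it is not blocked. Finally, if $z\in Y\sm\{v,v'\}$, then
$|Y|\geq 3$ and $z$ is not blocked in $H[Y]$ by the choice of $v$.

Since $w$ is not blocked in $H$, the modified decomposition and the set $Y'$
form an admissible pair. This contradicts the maximality of $|Y|$.
\end{proof}

\section{Cells}\label{sec:cells}

In this section and in the proof of Theorem \ref{thm:main}, we fix $k\geq 3$, a
$2k$-connected graph $G=(V,E)$, and a set $F$ of at most $k$ edges of $G$.

A \emph{packing} on a set $X\subseteq V$ is a sequence $(J_1,\ldots,J_k)$ of
edge-disjoint connected spanning subgraphs of $(G-F)[X]$ such that $J_1\cup J_2$
is 2-connected. We say that $X$ is \emph{packed} if it has a packing, and we
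call the maximal packed sets \emph{cells}. Each cell has at least three
vertices. We fix a packing $(J_1^X,\ldots,J_k^X)$ on each cell $X$, and put
$H^X=J_1^X\cup J_2^X$.

\begin{lem}\label{lem:meet}
Distinct cells have at most one vertex in common.
\end{lem}

\begin{proof}
Suppose that $X$ and $Y$ are distinct cells with $|X\cap Y|\geq 2$. Let $J_i$ be
obtained from $J_i^X$ by adding the vertices of $Y$ and those edges of $J_i^Y$
which do not have both ends in $X$. The graphs $J_i$ are edge-disjoint,
connected, and span $X\cup Y$. The graph $J_1\cup J_2$ is 2-connected by Lemma
\ref{lem:ops}(b). Thus $X\cup Y$ is packed, contradicting the maximality of $X$
and $Y$.
\end{proof}

We assume for the rest of this section that $V$ is not packed, so every cell is
a proper subset of $V$. A \emph{pin} is a vertex which lies in at least two
cells. A \emph{bar} is an edge of $G$ whose ends do not lie in a common cell. A
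cell $X$ is \emph{small} if it contains no pin and $d_G(X)\leq 2k+1$. All other
cells are \emph{large}. We write $\cS$ and $\cL$ for the sets of small and large
cells. The small cells are those which we will contract, and the next lemma
explains why Theorem \ref{thm:circuit} is strong enough to expand them again.

\begin{lem}\label{lem:small}
Let $X$ be a small cell. Then at most one pair of edges of $G$ leaving $X$ have
a common end in $X$.
\end{lem}

\begin{proof}
Let $N$ be the set of vertices of $X$ which have a neighbour outside $X$. Since
$d_G(X)\leq 2k+1$, it is enough to show that $|N|\geq 2k$. If $N\neq X$, then
$N$ separates $X\sm N$ from $V\sm X$, and we use the $2k$-connectivity of $G$.
If $N=X$ and $|X|\leq 2k-1$ then, since $G$ is simple and has minimum degree at
least $2k$, we obtain the contradiction
\[
d_G(X)\geq |X|(2k+1-|X|)\geq 2(2k-1)>2k+1. \qedhere
\]
\end{proof}

For each large cell $X$ we define a multigraph $D_X$ on $X$, whose edges we call
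\emph{virtual}. Write $X=\{x_1,\ldots,x_t\}$. Join $x_1$ to $x_2$ by $k-1$
edges. For each $i\geq 3$, join $x_i$ to $x_1$ by $k-1$ edges and to $x_2$ by
one edge. Then $D_X$ has $k|X|-k-1$ edges. No two vertices are joined by more
than $k-1$ edges, and each vertex has at most $k$ edges to earlier vertices.
Hence each set $Z$ of at least two vertices induces at most $k|Z|-k-1$ edges. In
particular $D_X$ contains no $k$-circuit.

The \emph{auxiliary multigraph} $A$ is obtained as follows. Start with the
vertex set $V$ and all the bars which are not in $F$. Add the virtual edges of
$D_X$ for each large cell $X$, and then identify each small cell to a single
vertex. The small cells are disjoint from each other and from the large cells,
so this creates no loops. We have $|V(A)|\geq 2$, since $V$ is not a cell.

The proof of the next lemma is modelled on the counting argument of Lov\'asz and
Yemini \cite{LY}, which also underlies \cite{CDS,Jor}. That argument breaks down
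at the small cells, and this is the reason for contracting them.

\begin{lem}\label{lem:count}
We have $|E(A)|\geq k(|V(A)|-1)$.
\end{lem}

\begin{proof}
Let $b$ be the number of bars, let $V_0$ be the set of vertices which lie in no
cell, and let $\Pi$ be the set of pins. For $v\in\Pi$, let $m(v)$ be the number
of cells containing $v$. All of these cells are large, so
\[
|V(A)|=|V_0|+|\cS|+\sum_{X\in\cL}|X|-\sum_{v\in\Pi}(m(v)-1).
\]
We also have $|E(A)|\geq b-k+\sum_{X\in\cL}(k|X|-k-1)$. It therefore suffices to
prove that
\begin{equation}\label{eq:charge}
b+k\sum_{v\in\Pi}(m(v)-1)\;\geq\; k|V_0|+k|\cS|+(k+1)|\cL|.
\end{equation}

We distribute the left hand side of (\ref{eq:charge}) as follows. Each bar gives
$1/2$ to each of its ends. A vertex which lies in exactly one cell passes all
that it receives to that cell. Each pin $v$ gives $k(m(v)-1)/m(v)\geq k/2$ to
each cell containing it.

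Every edge at a vertex of $V_0$ is a bar, so each such vertex receives at least
$k$. Now let $X$ be a cell, and let $\pi$ be the number of pins in $X$. Any edge
which leaves $X$ from a vertex that is not a pin is a bar. There are three cases.

\smallskip\noindent
\textbf{Case 1:} $\pi=0$.
Then $X$ receives $d_G(X)/2$. This is at least $k$ because $G$ is
$2k$-edge-connected, and it is at least $k+1$ if $X$ is large.

\smallskip\noindent
\textbf{Case 2:} $\pi\in\{1,2\}$.
The sets $X\sm\Pi$ and $V\sm X$ are nonempty, and they partition the vertices of
the $(2k-\pi)$-connected graph $G-(X\cap\Pi)$. So at least $2k-\pi$ edges join
them, and $X$ receives at least
\[
\frac{\pi k}{2}+\frac{2k-\pi}{2}=k+\frac{\pi(k-1)}{2}\geq k+1.
\]

\smallskip\noindent
\textbf{Case 3:} $\pi\geq 3$.
Then $X$ receives at least $3k/2\geq k+1$ from its pins.

\smallskip
Thus each small cell receives at least $k$ and each large cell receives at least
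$k+1$. This proves (\ref{eq:charge}).
\end{proof}

\section{Tree packings}\label{sec:packing}

We are now ready to prove our main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $(J_1,\ldots,J_k)$ is a packing on $V$, then we obtain the required trees by
applying Lemma \ref{lem:trim} to $J_1\cup J_2$ and choosing a spanning tree in
each of $J_3,\ldots,J_k$. Suppose, then, that $V$ is not packed, and let $A$ be
the auxiliary multigraph. By Lemmas \ref{lem:exists} and \ref{lem:count}, $A$
contains a $k$-circuit $C$. Let $U$ be its vertex set.

Suppose that $x\in U$ is a contracted small cell $X$, and that two edges of $C$
at $x$ have a common end in $X$ when viewed as edges of $G$. We then let $P_x$
consist of these two edges. They are unique by Lemma \ref{lem:small}. For all
other $x\in U$ we put $P_x=\emptyset$. Let $(T_1,\ldots,T_k)$ be the
decomposition of $C$ given by Theorem \ref{thm:circuit}, and put
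$H=T_1\cup T_2$.

Say that a cell is \emph{active} if it is small and its contracted vertex
belongs to $U$, or if it is large and contains at least two vertices of $U$. Let
$W\subseteq V$ be the union of the active cells and the uncontracted vertices of
$U$. For $1\leq i\leq k$, let $J_i$ be the graph on $W$ which consists of the
bars in $T_i$ together with the graphs $J_i^X$ for all active cells $X$.

\begin{claim}\label{clm:lift}
$(J_1,\ldots,J_k)$ is a packing on $W$.
\end{claim}

\begin{proof}
The graphs $J_i$ are subgraphs of $G-F$. They are edge-disjoint by Lemma
\ref{lem:meet} and the definition of a bar. Each $J_i$ is connected, since $T_i$
is connected, each $J_i^X$ is connected, and every virtual edge of $T_i$ has
both ends in an active cell.

Two uncontracted vertices of $A$ are joined either by at most one bar or by at
most $k-1$ virtual edges. So either $|U|\geq 3$, or $U$ contains a contracted
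vertex.

Let $x\in U$ be a contracted small cell $X$. The vertex $x$ has degree at least
two in $H$ and is not blocked in $H$. Hence the edges of $H$ at $x$ have at
least two distinct ends in $X$. By Lemma \ref{lem:ops}(c) we may replace each
such vertex $x$, in turn, by the graph $H^X$. By the previous paragraph, the
resulting multigraph is 2-connected. We now take each active large cell $X$ in
turn, add $H^X$, and delete the virtual edges which belong to $D_X$. Each of
these steps preserves 2-connectivity by Lemma \ref{lem:ops}(b). The final graph
is $J_1\cup J_2$.
\end{proof}

By Claim \ref{clm:lift}, $W$ is contained in a cell $Y$. The ends of any bar in
$C$ would lie in $W$, and hence in $Y$, so all edges of $C$ are virtual. If an
edge of $C$ belongs to $D_X$, then both of its ends lie in $X\cap Y$, and Lemma
\ref{lem:meet} gives $X=Y$. Thus $C$ is a subgraph of $D_Y$. This is a
contradiction, since $D_Y$ contains no $k$-circuit.
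\end{proof}

Taking $k=q+2$, we can replace $2q+6$ by $2q+4$ in the bound which Theorem
\ref{thm:CDS} gives for packing one 2-connected subgraph and $q$ trees.

\begin{cor}\label{cor:trees}
Let $q\geq 1$. Every $(2q+4)$-connected graph has $q$ edge-disjoint spanning
trees such that deleting all of their edges leaves a $2$-connected graph. In
particular, $f(2)\leq 6$.
\end{cor}

The spare tree can be used to adjust the parities of the degrees.

\begin{cor}\label{cor:parity}
Let $G$ be a $6$-connected graph and let $Z$ be a set of vertices of even size.
Then $G$ has a $2$-connected spanning subgraph whose vertices of odd degree are
exactly those in $Z$. In particular, $G$ has a $2$-connected spanning Eulerian
subgraph.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} with $k=3$. Let $Z'$ be the symmetric difference of
$Z$ and the set of vertices of odd degree in $T_1\cup T_2$. Since $|Z'|$ is
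even, $T_3$ has a subgraph whose vertices of odd degree are exactly those in
$Z'$. We add this subgraph to $T_1\cup T_2$.
\end{proof}

\section{A lower bound}\label{sec:lower}

We will show that the connectivity in Corollary \ref{cor:trees} is within one of
the best possible value. We use the following theorem of Meredith \cite{Mer},
and also his device of controlling a cycle with a complete bipartite graph.

\begin{thm}\label{thm:Mer}
For each $r\geq 3$ there is an $r$-regular $r$-connected graph with no Hamilton
cycle.
\end{thm}

Let $G_1$ and $G_2$ be disjoint $r$-regular graphs and let $v_i$ be a vertex of
$G_i$. To \emph{splice} $G_1$ and $G_2$ at $v_1$ and $v_2$, we delete these two
vertices and join their neighbourhoods by a perfect matching.

\begin{lem}\label{lem:splice}
Splicing two $r$-regular $r$-connected graphs gives an $r$-regular $r$-connected
graph.
\end{lem}

\begin{proof}
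Let $S$ be a set of at most $r-1$ vertices of the new graph. Each $G_i-v_i$ is
$(r-1)$-connected. If $S$ has at most $r-2$ vertices in each of these two
graphs, then both stay connected when $S$ is deleted, and at least one of the
$r$ matching edges avoids $S$. Otherwise we may assume that $S$ is contained in
$G_1-v_1$. Then $G_2-v_2$ is connected, and each component of $G_1-v_1-S$
contains a neighbour of $v_1$ because $G_1-S$ is connected. In both cases the
new graph stays connected when $S$ is deleted.
\end{proof}

\begin{thm}\label{thm:lower}
For each $q\geq 1$ there is a $(2q+2)$-connected graph which does not contain
$q$ spanning trees and a $2$-connected spanning subgraph that are pairwise
edge-disjoint. In particular, $f(2)\geq 5$.
\end{thm}

\begin{proof}
Put $r=2q+2$, and let $M$ be a graph given by Theorem \ref{thm:Mer}. Let $B_1$
and $B_2$ be the two sides of $K_{r,r}$, choose distinct vertices
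$b,b'\in B_2$, and choose a vertex $u$ of $M$. Form $M'$ by splicing $K_{r,r}$
and $M$ at $b$ and $u$. Now start from $K_{r+1}$ and, at each of its original
vertices in turn, splice in a copy of $M'$ at $b'$. By Lemma \ref{lem:splice},
the resulting graph $G$ is $r$-regular and $r$-connected. Its vertex set is
partitioned by $r+1$ copies of $M'-b'$.

Let $H$ be a 2-connected spanning subgraph of $G$. Suppose that, in some copy of
$M'-b'$, all vertices have degree two in $H$. Within this copy, let $\alpha$ be
the number of edges of $H$ from $B_1$ to $M-u$, and let $\beta$ be the number of
edges of $H$ which leave the copy. Counting the edges of $H$ at $B_1$ gives
$2r=2(r-2)+\alpha+\beta$. Both $\alpha$ and $\beta$ are sizes of edge cuts of
$H$, so both are at least two, and hence $\alpha=2$. Since $H$ is connected, its
restriction to $M-u$ is a spanning path between two neighbours of $u$. This
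gives a Hamilton cycle in $M$, a contradiction.

Thus $H$ has at least $r+1$ vertices of degree at least three. Writing
$n=|V(G)|$, we obtain $|E(H)|\geq n+(r+1)/2>n+q$. Since $G$ has $(q+1)n$ edges,
fewer than $q(n-1)$ of them lie outside $H$.
\end{proof}

We end with a comment on the remaining gap. Suppose that $f(2)=5$. Given a
5-edge-connected multigraph, replace each vertex by a large complete graph and
attach the old edges at distinct vertices. The result is a 5-connected graph.
Contracting the complete graphs again, we would deduce that every
5-edge-connected multigraph splits into a connected spanning subgraph and a
2-edge-connected spanning subgraph. This is a case of a question of DeVos
\cite{DeV} which, to our knowledge, is open. So any further improvement in the
upper bound on $f(2)$ would also improve on the bound of 6 which the tree
packing theorem gives for edge-connectivity.

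\begin{thebibliography}{99}

\bibitem{CDS} J. Cheriyan, O. Durand de Gevigney and Z. Szigeti, Packing of
rigid spanning subgraphs and spanning trees, \emph{J. Combin. Theory Ser. B} 105
(2014), 17--25.

\bibitem{DeV} M. DeVos, Partitioning edge-connectivity, \emph{Open Problem
Garden}.

\bibitem{GJKV} D. Garamv\"olgyi, T. Jord\'an, Cs. Kir\'aly and S. Vill\'anyi,
Highly connected orientations from edge-disjoint rigid subgraphs, \emph{Forum
Math. Pi} 13 (2025).

\bibitem{Has} T. Hasunuma, Completely independent spanning trees in maximal
planar graphs, in \emph{Graph-Theoretic Concepts in Computer Science}, Lecture
Notes in Comput. Sci. 2573, Springer, 2002, 235--245.

\bibitem{Jor} T. Jord\'an, On the existence of $k$ edge-disjoint 2-connected
spanning subgraphs, \emph{J. Combin. Theory Ser. B} 95 (2005), 257--262.

\bibitem{Lam} G. Laman, On graphs and rigidity of plane skeletal structures,
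\emph{J. Engrg. Math.} 4 (1970), 331--340.

\bibitem{LS} A. Lee and I. Streinu, Pebble game algorithms and sparse graphs,
\emph{Discrete Math.} 308 (2008), 1425--1437.

\bibitem{LY} L. Lov\'asz and Y. Yemini, On generic rigidity in the plane,
\emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 91--98.

\bibitem{Mer} G. H. J. Meredith, Regular $n$-valent $n$-connected nonHamiltonian
non-$n$-edge-colorable graphs, \emph{J. Combin. Theory Ser. B} 14 (1973),
55--60.

\bibitem{NW1} C. St. J. A. Nash-Williams, Edge-disjoint spanning trees of finite
graphs, \emph{J. London Math. Soc.} 36 (1961), 445--450.

\bibitem{NW2} C. St. J. A. Nash-Williams, Decomposition of finite graphs into
forests, \emph{J. London Math. Soc.} 39 (1964), 12.

\bibitem{Pet} F. P\'eterfalvi, Two counterexamples on completely independent
spanning trees, \emph{Discrete Math.} 312 (2012), 808--810.

\bibitem{Tut} W. T. Tutte, On the problem of decomposing a graph into $n$
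connected factors, \emph{J. London Math. Soc.} 36 (1961), 221--230.

\end{thebibliography}

\end{document}
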